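\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\XX}{\mathfrak{X}}
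\newcommand{\pol}{\mathfrak{p}}
\newcommand{\tL}{\tilde{\Lambda}}

\begin{document}

\title{Uniqueness of the Kapranov brackets of a dg-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mehta, Sti\'enon and Xu extended the Lie derivative $L_Q$ and the Atiyah cocycle of a dg-manifold $(\cM,Q)$ to an $L_\infty[1]$-algebra structure on $\XX(\cM)$. We give a closed formula for all of its brackets. We prove that, up to a unique isotopy independent of $Q$, it is the only tensorial extension which can be made in families and respects the grading. More generally, we classify all such structures with unary bracket $L_Q$, in every dimension admitting a nonzero $Q$. We also determine the dg-manifolds of arbitrary positive amplitude whose higher brackets can be removed.
\end{abstract}

\maketitle

\section{dg-manifolds and Kapranov algebras}

We work over $\KK=\RR$ or $\CC$. Let $\cM$ be a finite-dimensional $\ZZ$-graded manifold with connected base $M$. Its functions are locally smooth in the coordinates of $M$ and formal in the remaining ones. We say that $\cM$ has dimension $m|n$ if it has $m$ even and $n$ odd coordinates in all. A dg-manifold is a graded manifold equipped with a homological vector field $Q$, that is, $|Q|=1$ and $[Q,Q]=0$. The Atiyah cocycle of a torsion-free affine connection $\nabla$ is the graded symmetric tensor
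\[ \At(X,Y)=[Q,\nabla_XY]-\nabla_{[Q,X]}Y-(-1)^{|X|}\nabla_X[Q,Y]. \]
Its class in $L_Q$-cohomology is the Atiyah class $\alpha_\cM$; see \cite{MSX}.

Put $\cR=C^\infty(\cM)$ and $\cA=\Gamma(\hat S(T^\vee\cM))$. In a chart $(x^i)$ we have $\cA=\cR[[y]]$, where $y^i=dx^i$ has the degree of $x^i$. Derivations of $\cA$ are understood to be continuous, and a derivation has \emph{weight} $k$ if it raises the polynomial degree in $y$ by $k$. The $\cR$-linear derivations of weight $k\geq-1$ form the space
\[ \cV_k=\Gamma(S^{k+1}(T^\vee\cM)\otimes T\cM), \]
and we write $\cV_{\geq k}=\prod_{j\geq k}\cV_j$. The Euler field $E=\sum y^i\partial_{y^i}$ acts on $\cV_k$ by the scalar $k$. A vector field $X=\sum X^i\partial_{x^i}$ acts on $\cA$ by contraction and by Lie derivative:
\[ \iota_X=\sum X^i\partial_{y^i},\qquad
\hat X=\sum X^i\partial_{x^i}+\sum y^j(\partial_{x^j}X^i)\partial_{y^i}. \]

\begin{definition}
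A \emph{tensorial $L_\infty[1]$-structure} on $(\cM,Q)$ is a degree $1$ derivation $D=\sum_{k\geq0}D_k$ of $\cA$ with $D_0=\hat Q$, $D_k\in\cV_k$ for $k\geq1$, and $D^2=0$. An \emph{isotopy} is an automorphism $g=e^P$ of $\cA$, with $P\in\cV_{\geq1}$ of degree $0$. It acts by $D\mapsto gDg^{-1}$.
\end{definition}

Through the derived brackets \cite{Voronov}
\begin{equation}\label{eq:derived}
\iota_{\lambda_k(X_1,\dots,X_k)}=[\cdots[[D_{k-1},\iota_{X_1}],\iota_{X_2}],\dots,\iota_{X_k}],
\end{equation}
such a $D$ is the same thing as an $L_\infty[1]$-algebra structure on $\XX(\cM)$ with $\lambda_1=L_Q$ and with $\lambda_k$ multilinear over $\cR$ for $k\geq2$. Isotopies are the $\cR$-multilinear $L_\infty[1]$-isomorphisms whose linear part is the identity.

Extending Kapranov's construction for complex manifolds \cite{Kapranov}, Mehta, Sti\'enon and Xu \cite{MSX} associated with $\nabla$ a tensorial structure with $\lambda_2=\At$, now called the \emph{Kapranov algebra} of $(\cM,Q)$. Seol, Sti\'enon and Xu \cite{SSX} gave a detailed proof, showed that different connections give isomorphic algebras, and found a recursion for the brackets, which they solved for flat $\nabla$. (In their sign convention $\lambda_2=-\At$.) Bandiera, Seol, Sti\'enon and Xu \cite{BSSX} extended the construction to dg-Lie algebroids and proved that it is linearizable over $\cR$ exactly when the Atiyah class vanishes.

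These results concern one particular construction. They leave open how far $\lambda_1$ and $\lambda_2$ determine the other brackets. For an individual $Q$ they do not.

\begin{example}\label{ex:single}
Let $\cM$ have coordinates $x,\xi$ of degrees $0,-1$, put $y=dx$ and $\eta=d\xi$, and let $Q=x^3\partial_\xi$. The Kapranov algebra of the trivial connection is
\[ x^3\partial_\xi+(3x^2y+3xy^2+y^3)\partial_\eta \]
(see \eqref{eq:Klocal} below). Deleting $y^3\partial_\eta$ gives a second tensorial structure with the same $\lambda_1$ and $\lambda_2$. The two are not isotopic, since only the second vanishes modulo $(x,\xi)$.
\end{example}

Our main result, Theorem~\ref{thm:main}, shows that this ambiguity disappears once the brackets are required to depend naturally on $Q$. We first compute them.

\section{Kapranov brackets and the Jacobi equation}\label{sec:formula}

Fix a torsion-free affine connection $\nabla$, with curvature $R$. Put $\cF=\cA\otimes_\cR\XX(\cM)$ and extend tensors $\cA$-multilinearly to $\cF$. For $a=\sum\omega_r\otimes X_r\in\cF$ we have the derivations $\iota_a=\sum\omega_r\iota_{X_r}$ and $\nabla_a=\sum\omega_r\nabla_{X_r}$ of $\cA$. Every derivation is uniquely of the form $\nabla_a+\iota_b$, and it is $\cR$-linear if and only if $a=0$.

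The tautological section $v=\sum y^i\otimes\partial_{x^i}\in\cF$ has degree $0$ and is killed by all covariant and Lie derivatives. In terms of $v$, Eq.~\eqref{eq:derived} reads
\begin{equation}\label{eq:polar}
D_{k-1}=\frac{(-1)^k}{k!}\,\iota_{\lambda_k(v,\dots,v)}\qquad(k\geq2).
\end{equation}
The \emph{geodesic spray} is the derivation $S=\nabla_v$ of $\cA$. It has weight $1$, so $e^S$ is an automorphism of $\cA$. The following description of the Kapranov algebra is a reformulation of \cite{MSX,SSX}; see also \cite{LS}.

\begin{lemma}\label{lem:K}
For each $X\in\XX(\cM)$ there is a unique derivation $K(X)$ of $\cA$ with
\[ K(X)f=Xf,\qquad K(X)e^Sf=e^SXf\qquad(f\in\cR). \]
The map $K$ is a morphism of graded Lie algebras, $K(X)-\hat X\in\cV_{\geq1}$, and $K(Q)$ is the Kapranov algebra of $(\cM,Q,\nabla)$.
\end{lemma}

\begin{proof}
In a chart, put $u^i=e^Sx^i-x^i=y^i+O(y^2)$. Then $\cA=\cR[[u]]$, and $e^Sf$ is the Taylor series $f(x+u)$. In the coordinates $(x,u)$ the only solution is
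\begin{equation}\label{eq:Klocal}
K(X)=\sum X^i(x)\partial_{x^i}+\sum\big(X^i(x+u)-X^i(x)\big)\partial_{u^i}.
\end{equation}
Hence $K(X)-\hat X\in\cV_{\geq1}$, and uniqueness implies that $K$ preserves brackets.

Let $\mathbf X=X_0\odot\dots\odot X_r$, and let $\mathbf X_i$ be this product with $X_i$ omitted. For $\omega\in\cA$ we have, with Koszul signs,
\[ \langle\mathbf X,S\omega\rangle=\sum_i\pm\big(X_i\langle\mathbf X_i,\omega\rangle-\langle\nabla_{X_i}\mathbf X_i,\omega\rangle\big). \]
Taking $\omega=S^rf/(r+1)!$, we see that the operators $f\mapsto\langle\mathbf X,e^Sf\rangle$ satisfy the recursion defining $\pbw^\nabla(\mathbf X)$ in \cite{MSX}. The derivation $D$ of \cite{MSX} is dual to $(\pbw^\nabla)^{-1}\circ[Q,-]\circ\pbw^\nabla$. It therefore satisfies $Df=Qf$ and $De^Sf=e^SQf$.
\end{proof}

For $j\geq0$, define $A_j\in\cF$ and an $\cA$-linear operator $J_j$ on $\cF$ by
\[ A_j=(\nabla^j_{v,\dots,v}\At)(v,v),\qquad J_j(a)=(\nabla^j_{v,\dots,v}R)(a,v)v. \]
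Let $G(s,t)=\min(s,t)-st$, and consider the positive rational numbers
\[ c(j_0,\dots,j_r)=\int_{[0,1]^{r+1}}(1-t_0)\,G(t_0,t_1)\cdots G(t_{r-1},t_r)\prod_{i=0}^r\frac{t_i^{j_i}}{j_i!}\,dt_0\cdots dt_r. \]

\begin{theorem}\label{thm:formula}
For every dg-manifold, every torsion-free affine connection and every $k\geq2$, the $k$-th Kapranov bracket is given by
\[ \lambda_k(v,\dots,v)=(-1)^k\,k!\sum_{r\geq0}\ \sum_{j_0+\dots+j_r=k-2r-2}c(j_0,\dots,j_r)\,J_{j_0}\cdots J_{j_{r-1}}A_{j_r}. \]
\end{theorem}

For $k=2,3,4,5$, the right hand side is
\[ A_0,\qquad -A_1,\qquad A_2+J_0A_0,\qquad -\big(A_3+2J_1A_0+\tfrac73J_0A_1\big). \]
As in the classical computation of expansions in normal coordinates, the proof rests on the Jacobi equation.

\begin{proof}
An element $P\in\cV_0$ such that $[P,\iota_Y]=\iota_{BY}$ for all $Y\in\XX(\cM)$ equals $-\iota_{Bv}$. Since $[\nabla_X,\iota_Y]=\iota_{\nabla_XY}$ and $[\hat Q,\iota_Y]=\iota_{[Q,Y]}$, it follows that
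\[ [\nabla_Y,\nabla_X]=\nabla_{[Y,X]}-\iota_{R(Y,X)v},\qquad
[\hat Q,\nabla_X]=\nabla_{[Q,X]}-\iota_{\At(X,v)}. \]
Let $N$ denote the operator $\nabla_v$ on $\cF$. The Leibniz rule, the vanishing of the torsion and the relations $\nabla_Yv=0=L_Qv$ now give
\begin{equation}\label{eq:spray}
[S,\iota_b]=\iota_{Nb}-\nabla_b,\qquad[S,\nabla_a]=\nabla_{Na}+\iota_{J_0a},\qquad[S,\hat Q]=\iota_{A_0},
\end{equation}
first for $a,b\in\XX(\cM)$ and then for $a,b\in\cF$.

Write $K(Q)=\hat Q+\iota_\theta$ and
\[ Z(t)=e^{-tS}K(Q)e^{tS}-\hat Q=\nabla_{a(t)}+\iota_{b(t)}. \]
In each weight, this is a polynomial in $t$. By Lemma~\ref{lem:K}, both $Z(0)$ and $Z(1)$ kill $\cR$. Thus $a(0)=a(1)=0$ and $b(0)=\theta$. From $Z'=-[S,Z]-[S,\hat Q]$ and \eqref{eq:spray} we obtain
\[ a'=-Na+b,\qquad b'=-Nb-J_0a-A_0. \]
Since $Nv=0$, we have $NA_j=A_{j+1}$ and $[N,J_j]=J_{j+1}$. Put $A(t)=\sum t^jA_j/j!$ and $J(t)=\sum t^jJ_j/j!$. Then $w(t)=e^{tN}a(t)$ satisfies $w'=e^{tN}b$ and
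\[ -w''=A+Jw,\qquad w(0)=w(1)=0. \]
As $G$ is the Green function of $-d^2/dt^2$ for these boundary conditions,
\[ w(s)=\int_0^1G(s,t)(A+Jw)(t)\,dt,\qquad\theta=w'(0)=\int_0^1(1-t)(A+Jw)(t)\,dt. \]
Substitute the first equation repeatedly into the second. The process stops in each polynomial degree, because $J_j$ raises that degree by $j+2$. The part of polynomial degree $k$, combined with \eqref{eq:polar}, is the stated formula.
\end{proof}

\section{Atiyah class of a dg-manifold of positive amplitude}

In this section $\KK=\RR$, and $\cM$ has \emph{positive amplitude}: its coordinates, other than those of $M$, have negative degree. A point $p\in M$ is \emph{classical} if $Q$ vanishes at $p$. The linear part of $Q$ then makes $T_p\cM$ a complex. A morphism is a \emph{weak equivalence} if it is bijective on classical points and induces quasi-isomorphisms of these complexes \cite{BLX}.

Seol \cite{Seol1} proved that the derived zero locus of a section of a vector bundle, which is the case of amplitude $1$, has vanishing Atiyah class if and only if the section meets the zero section cleanly. He raised the problem of extending this analysis to arbitrary positive amplitude, and later proved that the Atiyah class is invariant under weak equivalences \cite{Seol2}. The spray provides the extension.

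\begin{theorem}\label{thm:positive}
For a dg-manifold $(\cM,Q)$ of positive amplitude, the following are equivalent.
\begin{enumerate}
\item The Kapranov algebra is isotopic to $(L_Q,0,0,\dots)$.
\item $\alpha_\cM=0$.
\item Each classical point is the origin of a chart in which $Q$ is linear.
\item There is a weak equivalence $(\cN,0)\to(\cM,Q)$, where $\cN$ has positive amplitude. (It may be empty or have components of different dimensions.)
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is the result of \cite{SSX,BSSX} recalled above.

(2)$\Rightarrow$(3). Subtracting from $\nabla$ a symmetric primitive of $\At$, we may assume that $\At=0$. Then $[S,\hat Q]=0$ by \eqref{eq:spray}. Being polynomial in $y$, both $S$ and $\hat Q$ are vector fields on the graded manifold $T\cM$. Let $p$ be classical. The flow $\Phi_t$ of $S$ exists for $0\leq t\leq1$ near $0\in T_pM$. Indeed, in degree $0$ it is a geodesic flow on $TM$, and the equations for the coordinates of degree $-d<0$ are inhomogeneous linear once those of higher degree are solved. This flow preserves $\hat Q$. Moreover $\hat Q$ is tangent to the fiber $T_p\cM$, where it restricts to the linear part of $Q$. Hence the composite of $\Phi_1|_{T_p\cM}$ with the projection $T\cM\to\cM$ relates this linear part to $Q$. Its differential at $0$ is the identity, so it is a local isomorphism.

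(3)$\Rightarrow$(2). In a chart where $Q$ is linear, the trivial connection has zero Atiyah cocycle, so $\At$ is exact there. Near a nonclassical point there is a function $\xi$ with $Q\xi=1$, and $\At=L_Q(\xi\At)$. Since $Q$ kills $C^\infty(M)$, a partition of unity patches these local primitives.

(3)$\Rightarrow$(4). After a linear change, we have coordinates $(h,u,z)$ in which $Q=\sum z^i\partial_{u^i}$. The ideal generated by the image of $Q$ is thus locally either $(z^i)$ or the unit ideal. It defines a graded submanifold $\cZ$, whose base is the classical locus and on which $Q$ restricts to zero. The space $T_p\cZ$ consists of the cocycles of $T_p\cM$. The coboundaries, spanned by the $\partial_{u^i}$, form a subbundle concentrated in positive degrees. By Batchelor's theorem, a graded manifold of positive amplitude is isomorphic to the positive degree part of its tangent bundle along its base. Identify $\cZ$ with this bundle, and take for $\cN$ a complement of the coboundaries.

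(4)$\Rightarrow$(3). Let $p$ be classical. Near its preimage, $\cN$ is embedded in $\cM$, and the annihilator of $T_p\cN$ in $T_p^\vee\cM$ is acyclic. We can therefore choose functions $u^i$ vanishing on $\cN$ such that the differentials of the $u^i$ and $z^i=Qu^i$ form a basis of this annihilator. Complete them to coordinates $(h,u,z)$ on a box centered at $p$. Then the germ of $\cN$ is defined by the ideal $I=(u,z)$, and $Qh^j\in I$.

Put $Q_0=\sum z^i\partial_{u^i}$ and $H=\sum u^i\partial_{z^i}$. The Euler field $[Q_0,H]$ is invertible on $I$, with inverse $q\mapsto\int_0^1q(h,tu,tz)\,dt/t$. Suppose that $Q$ kills the $h^j$ of degree $>-d$; this holds for $d=1$. If $|h^j|=-d$, then $q=Qh^j$ involves only coordinates of degree $>-d$, so $Q_0q=Qq=0$. The function $r=H[Q_0,H]^{-1}q\in I$ involves no new coordinates $h$, whence $Qr=Q_0r=q$. Replace $h^j$ by $h^j-r$. After finitely many steps, $Q=\sum z^i\partial_{u^i}$.
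\end{proof}

\section{Atiyah class and natural homotopy Lie algebras}

We return to an arbitrary graded manifold $\cM$. A \emph{family} of homological vector fields on $\cM$, parametrized by a graded manifold $\cB$, is a homological vector field on $\cB\times\cM$ which kills $C^\infty(\cB)$. Tensorial structures and Atiyah cocycles make sense for families, with $T\cM$ replaced by its pullback to $\cB\times\cM$. For $t>0$, the \emph{dilation} by $t$ is the automorphism of $\cM$ which multiplies functions of degree $d$ by $t^d$.

\begin{definition}
A \emph{natural $L_\infty[1]$-structure} on $\cM$ is a rule assigning a tensorial structure $D(Q)$ to every family $Q$, which commutes with pullback along morphisms $\cB'\to\cB$ and with the dilations of $\cM$. An \emph{isotopy} from $D$ to $D'$ is an isotopy $g$ of $\cA$ such that $gD(Q)g^{-1}=D'(Q)$ for all families $Q$.
\end{definition}

We do not assume that $D(Q)$ is local or polynomial in $Q$, nor that it is invariant under any other automorphism of $\cM$. Dilations fix every connection, every partition of unity and every tensor of degree $0$, so the rule may depend on any such auxiliary data.

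\begin{example}\label{ex:morphism}
Let $\Lambda:\XX(\cM)\to\Der\cA$ be a morphism of graded Lie algebras with $\Lambda X-\hat X\in\cV_{\geq1}$, whose weight components are differential operators. Applying $\Lambda$ fiberwise gives a natural structure. In particular, $K$ is natural.
\end{example}

\begin{example}\label{ex:universal}
Suppose that each $\lambda_k$, $k\geq2$, is a fixed linear combination of contractions of its arguments with the tensors $\nabla^iQ$ and $\nabla^jR$, and that these formulas define a tensorial structure for every triple $(\cM,Q,\nabla)$. Then they define a natural structure. Indeed, take the product of $\nabla$ with the trivial connection on a chart of $\cB$. All the tensors $\nabla^iQ$ and $\nabla^jR$ on $\cB\times\cM$ take values in $T\cM$, so on arguments tangent to $\cM$ the formulas reduce to the fiberwise ones.
\end{example}

In dimension $1|0$ there is no nonzero homological vector field. Our main result covers every other dimension.

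\begin{theorem}\label{thm:main}
Let $\cM$ be a graded manifold of dimension $m|n\neq1|0$, and let $\nabla$ be a torsion-free affine connection on it. If $D$ is a natural $L_\infty[1]$-structure whose binary bracket is the Atiyah cocycle of $\nabla$, then there is exactly one isotopy from $D$ to the Kapranov structure $K$ of Theorem~\ref{thm:formula}.
\end{theorem}

The hypothesis on the binary bracket can be removed as well. Let $\dv$ be the fiberwise divergence, $\dv(f\partial_{y^i})=(-1)^{|f||y^i|}\partial_{y^i}f$, and let $\tau$ be the endomorphism of $\cV_1$ given by $\tau(P)=(\dv P)E$. The principal symbol of a differential operator $\XX(\cM)\to\cV_1$ of order at most $2$ is also an endomorphism of $\cV_1$. We normalize it so that the weight $1$ component $K_1$ of $K$ has symbol $\id$; see \eqref{eq:Klocal}.

\begin{theorem}\label{thm:class}
Let $\cM$ be a graded manifold of dimension $m|n\neq1|0$.
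\begin{enumerate}
\item For every natural $L_\infty[1]$-structure, $D_1(Q)$ is a linear differential operator of order at most $2$ in $Q$. Its symbol is $\sigma=a\id+b\tau$ for some $a,b\in\KK$.
\item Two natural structures are isotopic if and only if they have the same symbol, and the isotopy is then unique.
\item The symbols which occur are exactly the endomorphisms $a\id+b\tau$ with
\[ \begin{cases}
a,b\text{ arbitrary}&\text{in dimension }0|3,\\
ab(a+b)=0&\text{in dimension }1|1,\\
ab=0&\text{in all other dimensions.}
\end{cases} \]
\end{enumerate}
\end{theorem}

Thus, outside the dimensions $0|3$ and $1|1$, there are at most three natural structures up to isotopy and rescaling of $\XX(\cM)$. They are the abelian one, the Kapranov algebra, and the one with $\lambda_k=0$ for $k\geq3$ and
\[ \lambda_2(X,Y)=c(X)Y+(-1)^{|X||Y|}c(Y)X,\qquad c(X)=\str\At(X,-). \]

The closest earlier work of this kind is that of Lyakhovich, Mosman and Sharapov \cite{LMS,MS}. They computed, in the stable range of dimensions, the $L_Q$-cohomology of the universal tensors of Example~\ref{ex:universal}, which controls the deformations of structures of that special form. We do not use their computation. Our reduction to formal vector fields follows the pattern of the theory of natural bundles \cite{KMS}. It is particularly close to a theorem of Janssens \cite{Janssens}, by which bracket-preserving lifts of vector fields to a principal bundle are differential operators. In our situation the lift is not known beforehand to be linear or to preserve brackets.

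To prove Theorem~\ref{thm:class}, we first pass to a linear problem. An \emph{admissible lift} is a degree preserving $\KK$-linear map $\Lambda:\XX(\cM)\to\Der\cA$ such that $\Lambda X-\hat X\in\cV_{\geq1}$ and, for finite sums,
\begin{equation}\label{eq:adm}
\sum[X_i,Y_i]=0\quad\Longrightarrow\quad\sum[\Lambda X_i,\Lambda Y_i]=0.
\end{equation}
Condition \eqref{eq:adm} means that $[\Lambda X,\Lambda Y]=\mu[X,Y]$ for some degree preserving linear map $\mu:\XX(\cM)\to\Der\cA$.

\begin{lemma}\label{lem:linear}
For each natural structure $D$ there is a unique admissible lift $\Lambda$ such that $D(\sum b_iX_i)=\sum b_i\Lambda X_i$ whenever $C^\infty(\cB)$ is a Grassmann algebra. The lift $\Lambda$ determines $D$.
\end{lemma}

\begin{proof}
Put $\Theta(Q)=D(Q)-\hat Q$. The simultaneous dilation of $\cB$ and $\cM$ multiplies all tensors of degree $1$ by $t$. Hence $\Theta(tQ)=t\Theta(Q)$ for $t>0$. Regard $tQ$ as a family over $\RR\times\cB$. The two sides have the same Taylor series at $t=0$, so by pullback
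\begin{equation}\label{eq:nilp}
\Theta(\epsilon Q)=\epsilon\,\Theta(Q)
\end{equation}
for every $\epsilon\in C^\infty(\cB)$ of degree $0$ and square zero.

Choose a homogeneous $\KK$-basis $(X_i)$ of $\XX(\cM)$. For a finite set $I$ of indices, consider the family $Q_I=\eta_1\eta_2\sum_{i\in I}s_iX_i$, where $\eta_1,\eta_2,s_i$ are independent parameters of degrees $1,-1,1-|X_i|$. Multiplying $\eta_1$, or $\eta_2$, or all the $s_i$ by $t>0$ multiplies $\Theta(Q_I)$ by $t$. Therefore $\Theta(Q_I)=\eta_1\eta_2\sum s_i\Theta_i$ with $\Theta_i\in\cV_{\geq1}$ of degree $|X_i|$. By restriction, $\Theta_i$ does not depend on $I$. Put $\Lambda X_i=\hat X_i+\Theta_i$.

Over a Grassmann algebra, every family is a finite sum $Q=\sum b_iX_i$. Adjoin generators $\eta_1,\dots,\eta_4$ of degrees $1,-1,1,-1$, put $\epsilon=\eta_1\cdots\eta_4$, and substitute $s_i=\eta_3\eta_4b_i$ in $Q_I$. By \eqref{eq:nilp}, $\epsilon\Theta(Q)=\epsilon\sum b_i\Theta_i$. Thus $D(Q)=\sum b_i\Lambda X_i$. The families $bX$ with $b^2=0$ show that $\Lambda$ is unique. It determines $D$, because a tensor on $\cB\times\cM$ is determined by its pullbacks to Grassmann algebras: evaluate the smooth coordinates of $\cB$, and replace each even formal coordinate by a long sum of independent elements of square zero.

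It remains to prove \eqref{eq:adm}. Suppose that $\sum_{i=1}^r[X_i,Y_i]=0$, where $X_i,Y_i$ are now any homogeneous fields with $|X_i|+|Y_i|=d$. For each subset $T\subset\{1,\dots,r\}$, let $\epsilon_T$ be an odd generator or a product of two, using different generators for different $T$. Put
\[ p_i=\prod_{T\ni i}\epsilon_T,\qquad q_i=\prod_{T\not\ni i}\epsilon_T,\qquad\omega=\prod_T\epsilon_T\neq0. \]
Then $p_iq_i=\pm\omega$, $p_ip_j=q_iq_j=0$, and $p_iq_j=0$ for $i\neq j$. Give $\epsilon_{\{i\}}$ the degree $1-|X_i|$, give $\epsilon_T$ the degree $0$ if $T$ has at least two elements, and choose $|\epsilon_\emptyset|$ so that $|\omega|=2-d$. Then $Q=\sum(p_iX_i\pm q_iY_i)$ has degree $1$. For suitable signs, $[Q,Q]=2\omega\sum[X_i,Y_i]=0$. Hence $0=[D(Q),D(Q)]=2\omega\sum[\Lambda X_i,\Lambda Y_i]$.
\end{proof}

We shall use two elementary facts, valid in any chart. First, for $k\geq1$,
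\begin{equation}\label{eq:noinv}
P\in\cV_k\text{ and }[\hat X,P]=0\text{ for all polynomial fields }X\quad\Longrightarrow\quad P=0.
\end{equation}
Indeed, the fields $\partial_{x^i}$ show that $P$ has constant coefficients, and then $\sum x^i\partial_{x^i}$ acts on $P$ by $k$. Second, if $t$ is an even coordinate and $s\geq0$, every vector field $Z$ satisfies
\begin{equation}\label{eq:commutators}
t^sZ=[t^s\partial_t,tY]-[t^{s+1}\partial_t,Y],\qquad Y=Z-\tfrac12Z(t)\partial_t.
\end{equation}

\begin{lemma}\label{lem:local}
An admissible lift restricts to an admissible lift on every open subset.
\end{lemma}

\begin{proof}
We may assume that $\dim M>0$. Suppose that $X$ vanishes on a chart $U$. Then $[\Lambda X,\Lambda Y]=0$ for every $Y$ with compact support in $U$. On $U$ we have $\Lambda X\in\cV_{\geq1}$, and its term of lowest weight commutes with every $\hat Y$. By \eqref{eq:noinv}, $\Lambda X$ vanishes on $U$. So $\Lambda$ induces a map of sheaves.

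Now suppose that $Z=\sum[X_i,Y_i]$ vanishes near $p$. Using cutoff functions, we may assume that the $X_i,Y_i$ have compact support in a chart. Let $t$ be a coordinate of $M$, and let $\chi$ have compact support in the chart and equal $1$ near the support of $Z$. By \eqref{eq:commutators}, $Z=[\chi\partial_t,tY]-[\chi t\partial_t,Y]$ with $Y$ vanishing near $p$. By \eqref{eq:adm} and the first paragraph, $\sum[\Lambda X_i,\Lambda Y_i]$ vanishes near $p$.
\end{proof}

Let $W=\bigoplus_{k\geq-1}W_k$ be the Lie algebra of derivations of $\KK[y]$, graded by weight. In a chart, $\cV_k=\cR\otimes W_k$. We have $W_0=\mathfrak{gl}(m|n)$, and $[W_0,W_0]$ is the kernel of the supertrace.

\begin{lemma}\label{lem:W}
Suppose that $m+n\geq2$.
\begin{enumerate}
\item For $k\geq1$, no nonzero element of $W_k$ commutes with $[W_0,W_0]$.
\item For $k\geq2$, $W_k=[W_1,W_{k-1}]$.
\item Every $W_0$-equivariant endomorphism of $W_1$ of degree $0$ is of the form $a\id+b\tau$.
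\end{enumerate}
\end{lemma}

\begin{proof}
Write $\partial_i=\partial_{y^i}$.

(1) Let $P=\sum P^l\partial_l$ be homogeneous and commute with $y^i\partial_j$ for all $i\neq j$. Then
\[ y^i\partial_jP^l=0\quad(i,l\neq j),\qquad P^i=\pm y^i\partial_jP^j\quad(i\neq j). \]
If some $y^i$ is even, the first relation gives $P^i=c(y^i)^{k+1}$. The second gives $P^j=\pm(k+1)c\,y^j(y^i)^k$ for $j\neq i$, and then $P^i=\pm(k+1)P^i$. So $P=0$. If all variables are odd and $P^l\neq0$, choose $j\neq l$ with $\partial_jP^l\neq0$. The first relation forces $k=n-1$. Then each $\partial_jP^j$ is a multiple of $\prod_{i\neq j}y^i$, and the second relation gives $P=0$.

(2) For a linear form $\ell$ and $P\in W_{k-1}$ we have
\begin{equation}\label{eq:lE}
[\ell E,P]=(k-1)\ell P\pm P(\ell)E.
\end{equation}
Let $f=y^ih$ be a monomial of polynomial degree $k$, and let $j\neq i$. The choice $(\ell,P)=(y^i,hy^j\partial_j)$ shows that $fy^j\partial_j\in[W_1,W_{k-1}]$. The choice $(y^j,f\partial_j)$ then shows that $fE\in[W_1,W_{k-1}]$. By \eqref{eq:lE}, this space contains every $\ell P$, and these span $W_k$.

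(3) Let $V=W_{-1}$. By Schur--Weyl duality \cite{Sergeev,BR}, the commutant of $\mathfrak{gl}(V)$ on $V^{\otimes3}$ is spanned by the six permutations. Hence the equivariant endomorphisms of $V^\vee\otimes V^\vee\otimes V$ are spanned by the six corresponding contractions. On the direct summand $W_1=S^2V^\vee\otimes V$, two of them induce $\id$ and the other four induce multiples of $\tau$.
\end{proof}

In a chart, let $X_{(k)}\in\cV_k$ be the weight $k$ part of the Taylor series $\sum X^i(x+y)\partial_{y^i}$. Call an endomorphism $\phi$ of the Lie algebra $W_{\geq0}$ \emph{normalized} if it preserves weights and degrees and is the identity on $W_0$. Extend it $\cR$-linearly and put
\[ K^\phi(X)=\sum_iX^i\partial_{x^i}+\sum_{k\geq0}\phi(X_{(k)}). \]
By \eqref{eq:Klocal}, $K^{\id}$ is the map $K$ of the trivial connection. It takes values in the semidirect product $\XX(\cM)\ltimes\cV_{\geq0}$, where vector fields act on coefficients. Since $\phi$ induces an endomorphism of this semidirect product, $K^\phi$ is a morphism of Lie algebras.

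\begin{proposition}\label{prop:normal}
Suppose that $m+n\geq2$ and that $\cM$ is a chart with convex base. Every admissible lift $\Lambda$ is isotopic to $K^\phi$ for some normalized endomorphism $\phi$.
\end{proposition}

\begin{proof}
\emph{Step 1: centering polynomial fields at a variable point.}
Let $\pol\subset\XX(\cM)$ be the Lie algebra of polynomial vector fields. Extend $\Lambda$ and $\mu$ to $\cR$-linear maps $\tL,\tilde\mu:\cR\otimes_\KK\pol\to\Der\cA$. The map $f\otimes X\mapsto f\sum X^i(x+y)\partial_{y^i}$ identifies $\cR\otimes\pol$ with $\cR\otimes W$ as Lie algebras over $\cR$. Under it, $w=w(y)\in W$ corresponds to $w(x'-x)$, where $x$ is the variable of $\cR$ and $x'$ that of $\pol$. The Leibniz rule gives
\[ [f\Lambda X,g\Lambda Y]=\pm fg\,\mu[X,Y]+fX(g)\Lambda Y\mp gY(f)\Lambda X, \]
with Koszul signs. If $w=\sum f_r\otimes X_r$ lies in $W_{\geq0}$, then $\sum f_rX_r=w(0)=0$ and $\sum\partial_{x^i}f_r\otimes X_r=-[\partial_{y^i},w]$. Therefore, with $\nu=\tilde\mu-\tL$,
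\begin{align}
[\tL w,\tL w']&=\tilde\mu[w,w']&&(w,w'\in W_{\geq0}),\label{eq:one}\\
[\tL w,\tL w']&=\nu[w,w']&&(w\in W_{-1},\ w'\in W_{\geq0}).\label{eq:two}
\end{align}
Let $\tL_j$ be the weight $j$ component of $\tL$. From the formula for $\hat X$, the map $\tL_0$ sends $\partial_{y^i}$ to $\partial_{x^i}$, is the identity on $W_0$, and vanishes on $W_{\geq1}$.

\emph{Step 2: linearizing the Euler field.}
We have $\tL E\in E+\cV_{\geq1}$, and $[E,-]$ is invertible on each $\cV_j$ with $j\geq1$. Removing the higher terms one weight at a time, we find an isotopy conjugating $\tL E$ to $E$. Isotopies are $\cR$-linear, so after conjugating $\Lambda$ we may assume that $\tL E=E$. For $H\in W_0$, Eq.~\eqref{eq:one} gives $[E,\tL H]=0$. Hence $\tL H=H$.

Let $w\in W_k$ with $k\neq0$. Since $[H,w]=\frac1k[E,[H,w]]$, Eq.~\eqref{eq:one} or Eq.~\eqref{eq:two} gives $[H,\tL w]=\frac1k[E,\tL[H,w]]$. In weight $j\geq1$ this says
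\[ [H,\tL_jw]=c\,\tL_j[H,w],\qquad c=j/k. \]
If $H=[H',H'']$, two applications of this identity give
\[ [H,\tL_jw]=c^2\tL_j[H,w]=c\,[H,\tL_jw]. \]
For $j\neq k$, the element $\tL_jw\in\cR\otimes W_j$ thus commutes with $[W_0,W_0]$, and it vanishes by Lemma~\ref{lem:W}(1). We conclude that
\[ \tL\partial_{y^i}=\partial_{x^i},\qquad\tL W_k\subset\cR\otimes W_k\quad(k\geq0). \]
Taking $w=E$ in \eqref{eq:one} now shows that $\nu=0$ on $W_{\geq1}$. Hence the restriction $\phi:W_{\geq0}\to\cR\otimes W_{\geq0}$ of $\tL$ preserves brackets.

\emph{Step 3: the coefficients of $\phi$ are constant.}
By \eqref{eq:two}, $[\partial_{x^i},\phi w]=\nu[\partial_{y^i},w]$. This vanishes for $w\in W_{\geq2}$. As $w$ ranges over $W_1$, the left hand side ranges over a graded $W_0$-submodule of $\cV_1$ contained in $\nu(W_0)$. By \eqref{eq:one}, $\nu$ kills $[W_0,W_0]$, so this submodule has dimension at most one over $\KK$. It is then killed by $[W_0,W_0]$, and it is zero by Lemma~\ref{lem:W}(1). Thus $\phi$ is a normalized endomorphism, and $\Lambda=K^\phi$ on $\pol$.

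\emph{Step 4: arbitrary vector fields.}
If $m=0$, every field is polynomial. Let $m\geq1$ and suppose that $\Lambda\neq K^\phi$. Let $\delta:\XX(\cM)\to\cV_j$ be the nonzero component of $\Lambda-K^\phi$ of lowest weight, and let $\kappa$ be the weight $j$ component of $\mu-K^\phi$. For $X\in\pol$ and any $Y$ we have $(\mu-K^\phi)[X,Y]=[K^\phi X,(\Lambda-K^\phi)Y]$. Hence
\begin{equation}\label{eq:kappa}
\kappa[X,Y]=[\hat X,\delta Y]\qquad(X\in\pol,\ Y\in\XX(\cM)).
\end{equation}
Together with \eqref{eq:commutators} for $s=0$, this shows that $\kappa(\pol)=0$. Fix $p\in M$ and $s\geq1$, and translate the coordinates so that $p$ is the origin. By Taylor's formula, every field is the sum of a polynomial field and of finitely many fields $t^sZ$, with $t$ an even coordinate. By \eqref{eq:commutators} and \eqref{eq:kappa}, $\kappa(t^sZ)\in t^{s-1}\cV_j$. So every value of $\kappa$ vanishes to infinite order at every point, and $\kappa=0$. Now \eqref{eq:kappa} and \eqref{eq:noinv} give $\delta=0$, a contradiction.
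\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
In the dimensions $0|0$ and $0|1$ we have $\cV_{\geq1}=0$, so assume that $m+n\geq2$. By Lemma~\ref{lem:linear}, we may replace natural structures by their admissible lifts.

(1) By Lemma~\ref{lem:local} and Proposition~\ref{prop:normal}, such a lift is isotopic to some $K^\phi$ on each convex chart. Conjugation by $e^P$ adds to its weight $1$ component the first order operator $X\mapsto[P_1,\hat X]$, where $P_1$ is the weight $1$ part of $P$. So this component has order at most $2$, and its symbol is $\phi|_{W_1}$. By Lemma~\ref{lem:W}(3), the symbol is locally $a\id+b\tau$. As $M$ is connected, the same holds globally.

(2) We have just seen that isotopies preserve the symbol. By Lemma~\ref{lem:W}(2), the symbol determines $\phi$. Hence two lifts with the same symbol are isotopic on each convex chart. If $e^P$ fixes a lift over an open set, the term of $P$ of lowest weight commutes with every $\hat X$, so $P=0$ by \eqref{eq:noinv}. Isotopies are therefore unique over every open set. In particular, the local ones agree on overlaps and glue.

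(3) We begin with existence. Multiplying the weight $k$ component of $K$ by $a^k$ gives a Lie algebra morphism with symbol $a\id$. Next, $K_1$ is a $1$-cocycle of $\XX(\cM)$ with values in $\cV_1$, and $\sigma=a\id+b\tau$ commutes with Lie derivatives. Hence
\begin{equation}\label{eq:short}
X\mapsto\hat X+\sigma(K_1X)
\end{equation}
is a morphism with symbol $\sigma$ as soon as $[\sigma W_1,\sigma W_1]=0$. This applies to $\sigma=b\tau$, because the fields $\ell E$ commute with each other. By Example~\ref{ex:morphism}, all symbols with $ab=0$ occur. We now go through the dimensions, using $\tau(\ell E)=(m-n+1)\ell E$.

Suppose that $2m+n\geq4$. We can choose $P,P'\in W_1$ involving disjoint sets of variables, each of the form $(y^i)^2\partial_{y^i}$ with $y^i$ even, or $y^iy^j\partial_{y^j}$ with $y^i,y^j$ odd and distinct. Their divergences $\ell,\ell'$ are nonzero, and $[P,P']=0$. By \eqref{eq:lE},
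\[ 0=[\phi P,\phi P']=ab\,(\ell P'\pm\ell'P). \]
The fields $\ell P'$ and $\ell'P$ are linearly independent, so $ab=0$.

In dimension $0|2$ we have $\tau=-\id$, so every symbol is a scalar.

In dimension $0|3$ we have $W_1=\ker\tau\oplus\im\tau$ and $W_3=0$. Both summands are abelian. For the first, this is because brackets of divergence-free fields are divergence-free, while $\dv$ is injective on $W_2$. Hence $a\id+b\tau$ on $W_1$ and $a(a-2b)\id$ on $W_2$ define a normalized endomorphism $\phi$. Since $\cM$ is a single chart, $K^\phi$ realizes this symbol.

In dimension $1|1$, let $y$ be the even and $\eta$ the odd fiber coordinate. Here $\tau$ is a projector. Its kernel is spanned by $P=y^2\partial_y+2y\eta\partial_\eta$ and $P'=y^2\partial_\eta$, and is abelian. So \eqref{eq:short} realizes the symbols with $a+b=0$. Conversely, $\phi$ multiplies $P$ and $P'$ by $a$, and $yE$ by $a+b$. Applying it to the relation
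\[ [yE,[yE,P']]=2y^4\partial_\eta=2[P,[yE,P']] \]
gives $a(a+b)^2=a^2(a+b)$, that is, $ab(a+b)=0$.
\end{proof}

Theorem~\ref{thm:main} is the case $\sigma=\id$ of Theorem~\ref{thm:class}(2). It also shows that no other natural construction can dispense with any of the higher brackets.

\begin{corollary}
Let $D$ be as in Theorem~\ref{thm:main}, and let $k\geq2$ be such that $S^k(T^\vee\cM)\neq0$. Then the bracket $\lambda_k$ of $D(Q)$ is nonzero for some family $Q$.
\end{corollary}

\begin{proof}
In a chart centered at a point $p$, the lift $\Lambda$ of $D$ is isotopic to $K^{\id}$. Let $X\neq0$ have coefficients which are homogeneous polynomials of polynomial degree $k$. On the fiber $\KK[[y]]$ of $\cA$ at $p$, the derivation $K^{\id}(X)$ induces $X(y)\in W_{k-1}$. Conjugation by an isotopy only adds terms of higher weight. So the weight $k-1$ component of $\Lambda X$ is nonzero, and we may take $Q=bX$ with $b$ a Grassmann monomial of square zero and suitable degree.
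\end{proof}

\end{document}
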